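\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\kk}{{\Bbbk}}
\newcommand{\wt}{\widetilde}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\inter}{int}

\begin{document}
\title[The smallest centrally symmetric lattices]
{Surgery on Homology Spheres and the Smallest Centrally Symmetric Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $L$ be a lattice of rank $d+1$ which is {\em Gorenstein*} over a field
$\kk$ (see \S 1), for instance the face lattice of a convex $d$-polytope.
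Then $L$ has at least $2^{d+1}$ elements and at least $(d+1)!$ maximal
chains, and the simplex attains both bounds. The lattice is called
{\em centrally symmetric} if it has an involution which fixes only its bottom
and top elements. How much larger than the simplex does this symmetry force
it to be?

For convex polytopes the gap is exponential. Kalai \cite{K1} conjectured that
a centrally symmetric $d$-polytope has at least $3^d$ nonempty faces, and he
recorded in \cite{K2} the weaker question of whether there are at least
$(2+\eps)^d$. Bondarenko and Poliakova \cite{BP} recently answered this
question, with the bound $2.01^d$. They use an inequality of Winter
\cite{Wi}, which bounds the number of complete flags from below in terms of
the Mahler volume. Stanley \cite[Problem $3'$]{St} proposed that the bound
$3^d$ should hold for all centrally symmetric Gorenstein* lattices. Sanyal
\cite[Conjecture 1.2]{Sa} added the conjecture that they have at least
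$2^dd!$ maximal chains, and proved both bounds for unconditional lattices.

We determine the exponential growth rates of the two minima over every field
of characteristic other than $2$. They are the same as if there were no
symmetry. Theorem \ref{main} gives, for every $d\ge 2$, a centrally symmetric
Gorenstein* lattice with
\[ 2^{d+1}\ \le\ |L|\ \le\ C\,d^{4}\,2^{d}, \]
and with at most $d^{\,C\log d}\,d!$ maximal chains. So the conjectures of
Stanley and Sanyal fail, and they cannot be repaired by lowering the
constants: the bounds $(2+\eps)^d$ and $(1+\eps)^dd!$ fail for every
$\eps>0$. Every flag number of our lattices is within a factor
$d^{\,C\log d}$ of that of the simplex. In particular they violate the
inequality of Figiel, Lindenstrauss and Milman \cite{FLM} between the numbers
of vertices and facets.

The idea of the construction is that an involution of a product is free as
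soon as it is free on one factor. If $X$ is a symmetric homology sphere of
even dimension $a$ and $S$ is the boundary of an $a$-simplex, then
$X\times S$ is symmetric and has dimension $2a-1$, and each new dimension has
cost only a factor of $2$. The product has unwanted homology in the two middle
degrees. We remove it by cutting out neighborhoods of two opposite fibers and
filling the holes in a different way. The new filling has only $O(4^a)$ cells,
so the operation can be iterated at little cost. It leaves behind nothing but
$2$-torsion.

The prime $2$ is a real exception. Theorem \ref{two} shows that in
characteristic $2$ the ratio $|L|/2^d$ grows faster than any polynomial, so
a polynomial bound holds exactly when $\chr\kk\ne 2$. We do not know whether
the ratio grows exponentially in characteristic $2$. In particular, we do not
decide the $3^d$ conjecture for polyhedral spheres or for convex polytopes.

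The paper has two parts. Sections 1--3 deal with lattices; they state the
main theorem, draw its consequences, and treat characteristic $2$. Sections
4--6 are topological and contain the construction. They are preceded by a
short outline of their own.

\section{Centrally symmetric lattices}

All lattices are finite and graded, with bottom element $\hat 0$ and top
element $\hat 1$. A lattice $L$ is {\em Gorenstein* over $\kk$} if for all
$x<y$, with ranks differing by $r$, the order complex of the open interval
$(x,y)$ has the reduced $\kk$-homology of a sphere of dimension $r-2$. This
is the definition used in \cite{Sa}. The property passes to intervals and to
the dual lattice. It implies the {\em diamond property}: an interval of rank
two has two middle elements.

We call $L$ {\em centrally symmetric} if it has an automorphism $\sigma$ with
$\sigma^2=1$ whose only fixed elements are $\hat 0$ and $\hat 1$. We write
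$\Phi(L)$ for the number of maximal chains of $L$. The minima of $|L|$ and of
$\Phi(L)$, taken over all centrally symmetric lattices of rank $d+1$ which
are Gorenstein* over $\kk$, will be denoted by $s_\kk(d)$ and $\Phi_\kk(d)$.

Wegner \cite{We} showed that the rank numbers of a ranked meet-semilattice
with the diamond property satisfy the Kruskal--Katona inequalities; see also
\cite{Ne}. We need the following case of his theorem.

\begin{prop}[Wegner]\label{KK}
Let $L$ be a Gorenstein* lattice, and let $x\ge j\ge 1$ be integers. If $L$
has at least $\binom xj$ elements of rank $j$, then it has at least
$\binom xi$ elements of rank $i$ for every $i\le j$.
\end{prop}

This gives the well-known comparison with the simplex.

\begin{prop}\label{simplex}
A Gorenstein* lattice $L$ of rank $r$ satisfies $|L|\ge 2^r$ and
$\Phi(L)\ge r!$.
\end{prop}
\begin{proof}
Proposition \ref{KK} with $x=j=r$ gives the first bound, and shows that $L$
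has at least $r$ atoms. The second bound follows by induction, applied to the
intervals above the atoms.
\end{proof}

\section{Lattices close to the simplex}

Here is our main result. We will obtain it from Theorem \ref{tower}.

\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. For every
$d\ge 2$ there is a centrally symmetric lattice $L_d$ of rank $d+1$,
Gorenstein* over every field of characteristic other than $2$, such that
\[ |L_d|\le C\,d^4\,2^d \qquad\text{and}\qquad
   \Phi(L_d)\le d^{\,C\log d}\,d!\,. \]
\end{thm}

\begin{cor}\label{rate}
If $\chr\kk\ne2$, then
\[ \lim_{d\to\infty}s_\kk(d)^{1/d}=2 \qquad\text{and}\qquad
   \lim_{d\to\infty}\bigl(\Phi_\kk(d)/d!\bigr)^{1/d}=1. \]
\end{cor}
\begin{proof}
Combine Theorem \ref{main} with Proposition \ref{simplex}.
\end{proof}

For $J\subset\{1,\dots,d\}$, let $f_J(L)$ be the number of chains in $L$
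whose set of ranks is $J$. Let $B_{d+1}$ be the face lattice of the
$d$-simplex.

\begin{cor}\label{flagnumbers}
For every $J$ we have $f_J(L_d)\le d^{\,C\log d}\,f_J(B_{d+1})$.
\end{cor}
\begin{proof}
A chain with rank set $J$ cuts the lattice into intervals whose ranks
$r_0,\dots,r_s$ depend only on $J$. By Proposition \ref{simplex} it lies in
at least $r_0!\cdots r_s!$ maximal chains, and in $B_{d+1}$ this number is
exact. Hence $f_J(L_d)/f_J(B_{d+1})\le\Phi(L_d)/(d+1)!$.
\end{proof}

For example, the numbers $v$ and $m$ of atoms and coatoms of $L_d$ satisfy
$\log v\cdot\log m=O(\log^4d)$. For centrally symmetric convex polytopes,
this product is at least a positive constant times $d$ \cite{FLM}.

The first step of the construction already goes below the conjectured bounds.
The count is made in \S 6.

\begin{prop}\label{sixteen}
If $\chr\kk\ne2$ and $d\ge16$, then $s_\kk(d)<3^d+1$ and
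$\Phi_\kk(d)<2^dd!$.
\end{prop}

\section{Characteristic two}

This section explains the restriction on the field in Theorem \ref{main}.
The construction in \S\S 4--6 does not depend on it.

We use a topological form of the Figiel--Lindenstrauss--Milman inequality,
which answers a question of Frick, Hosseini and Vasileuski \cite{FHV}. We
take it from Zhang \cite[\S 12.4]{Zh}, who also gives a reference for a
version for strongly regular CW complexes.

\begin{thm}[see \cite{Zh}]\label{flm}
There is an absolute constant $C_0$ such that a finite simplicial complex
with a free involution, $v$ vertices and $m$ maximal faces admits an
equivariant map to an antipodal sphere $S^n$ with $n\le C_0\log v\log m$.
\end{thm}

Together with Wegner's theorem this gives the following bounds. They apply in
particular to all centrally symmetric polyhedral spheres.

\begin{thm}\label{two}
There is an absolute constant $c>0$ such that, if $\chr\kk=2$ and $d$ is
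large enough, then
\[ s_\kk(d)\ge 2^{\,d+c\sqrt d/\log d} \qquad\text{and}\qquad
   \Phi_\kk(d)\ge 2^{\,c\sqrt d}\,d!\,. \]
\end{thm}
\begin{proof}
Let $L$ be centrally symmetric and Gorenstein* over $\kk$, of rank $d+1$,
with $v$ atoms and $m$ coatoms. Let $\Gamma$ be the simplicial complex of
those sets of atoms which lie below a coatom. It has $v$ vertices and at most
$m$ maximal faces. If $x$ is an atom, then $x\vee\sigma x$ is fixed by
$\sigma$, so it equals $\hat 1$. Thus no face contains both $x$ and
$\sigma x$, and $\sigma$ acts freely on $\Gamma$.

By the crosscut theorem \cite[Theorem 10.8]{Bj}, $\Gamma$ is homotopy
equivalent to the order complex of $(\hat0,\hat1)$. So
$\wt H_i(\Gamma;\Z/2)=0$ for $i<d-1$. The homological Borsuk--Ulam theorem
\cite{Wa} says that such a space has no equivariant map to $S^n$ with
$n<d-1$. Theorem \ref{flm} now gives $\max(v,m)\ge e^{c_1\sqrt d}$, for an
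absolute constant $c_1>0$. After passing to the dual lattice if necessary, we
may assume $m\ge e^{c_1\sqrt d}$.

Each coatom lies in at least $d!$ maximal chains, which proves the second
bound. For the first, put $t=\lfloor c_1\sqrt d/\log(2d)\rfloor$. For large
$d$ we have $t\le d$, and so $\binom{d+t}{d}\le(2d)^t\le m$. By Proposition
\ref{KK},
\[ |L|\ \ge\ \sum_{i=0}^d\binom{d+t}{i}\ \ge\ 2^{d+t-1}. \qedhere \]
\end{proof}

\begin{cor}
The ratio $s_\kk(d)/2^d$ is bounded by a polynomial in $d$ if and only if
$\chr\kk\ne2$.
\end{cor}

\section*{Outline of \S\S 4--6}

From now on $\kk$ is a field of characteristic other than $2$, and all
homology has coefficients in $\kk$. The complexes we construct do not depend
on $\kk$.

Our lattices are face lattices of cell complexes. In \S 4 we collect some
operations on complexes which preserve the lattice property, and we record
how many cells they add. The central object, built in \S 5, is a manifold $Y$
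with the same boundary and the same Betti numbers as $D^a\times S^{a-1}$. In
$D^a\times S^{a-1}$ the meridian $\partial D^a\times\{p\}$ bounds, but in $Y$
it is homologous to twice a longitude. We obtain $Y$ from a mapping torus by
surgery on a circle. This is a classical way to produce homology spheres;
compare Zeeman \cite{Ze} and Cappell and Shaneson \cite{CS}. What matters
here is that the monodromy is a symmetry of a product of two simplex
boundaries, so that very few cells are needed. In \S 6 we use two copies of
$Y$ to double the dimension of a symmetric homology sphere, and then iterate.

\section{Cell complexes}

\begin{defn}
A {\em complex} is a finite regular CW complex in which every closed cell,
with its faces, is isomorphic to a convex polytope, and in which the
intersection of two closed cells is empty or a closed cell.
\end{defn}

Maximal cells are called {\em facets}. Subcomplexes and products of complexes
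are complexes. The cells of a complex $X$, together with a bottom and a top
element, form a lattice $L(X)$.

We call an $n$-dimensional complex $X$ a {\em homology sphere} if
$H_*(X)\cong H_*(S^n)$ and $H_*(X,X\setminus x)\cong H_*(\R^n,\R^n\setminus 0)$
for every point $x$. We call $X$ {\em symmetric} if it is given with a
cellular involution $\sigma$ which takes no cell to itself. In that case each
closed cell $F$ is disjoint from $\sigma F$, since otherwise $F\cap\sigma F$
would be an invariant cell.

\begin{lemma}\label{lattice}
If $X$ is a symmetric homology sphere of dimension $d-1$, then $L(X)$ is a
centrally symmetric Gorenstein* lattice of rank $d+1$.
\end{lemma}
\begin{proof}
The order complex of $(\hat0,\hat1)$ is the barycentric subdivision of $X$.
The local homology at an interior point of a simplex with $j$ vertices is the
reduced homology of its link, shifted by $j$. So the link of each chain of
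$j\ge0$ cells has the homology of $S^{d-1-j}$. It follows that maximal chains
have $d$ cells. An open interval $(x,y)$ is the link of a chain which is
saturated below $x$ and above $y$, so it has the required homology. Central
symmetry is clear.
\end{proof}

Let $f(X)$ be the number of nonempty cells of $X$, so that $|L(X)|=f(X)+2$.
If all facets have dimension $n$, let $\ph(X)$ be the number of maximal
chains of cells, divided by $n!$. A polytope is regarded as a complex with
one facet. We will use three elementary facts. The number $\ph(X)$ is the sum
of $\ph(F)$ over the facets $F$. For a simple polytope $F$, the number
$\ph(F)$ is the number of vertices. Finally, both $f$ and $\ph$ are
multiplicative under products; for $\ph$ this holds because a maximal chain
in a product is a shuffle of maximal chains in the factors.

Gluing two complexes directly can destroy the intersection property. We avoid
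this by inserting a cylinder. Write $I=[0,1]$.

\begin{lemma}\label{cyl}
Let $X$ and $A$ be complexes, and suppose that $A$ is identified with each of
two subcomplexes $A_0,A_1$ of $X$. If no closed cell of $X$ meets both $A_0$
and $A_1$, then attaching $A\times I$ to $X$ along $A_0$ and $A_1$ gives a
complex, with $f(X)+f(A)$ cells.
\end{lemma}
\begin{proof}
The new cells are the prisms $G\times I$, for cells $G$ of $A$. Two of them
meet in $(G\cap G')\times I$. A closed cell $F$ of $X$ meets at most one end
of $G\times I$, so $F\cap(G\times I)$ is an intersection of two closed cells
of $X$.
\end{proof}

The hypothesis always holds when we join two disjoint complexes to each
other. As a first application, we can {\em shrink} a facet $F$ of $X$: remove
its interior, take a new copy $F'$ of $F$, and join $\partial F$ to
$\partial F'$ by a cylinder. The result is a subdivision of $X$ in which $F'$
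is a smaller concentric copy of $F$. It has $2f(\partial F)$ more cells, and
$\ph$ increases by $2\ph(\partial F)$.

The {\em suspension} $\Sigma X$ consists of $X$, two new vertices, and the two
pyramids over each cell of $X$. If $X$ is a symmetric homology sphere of
dimension $n$, then $\Sigma X$ is one of dimension $n+1$; the involution
exchanges the new vertices. A pyramid over an $n$-polytope has $n+2$ times as
many complete flags as its base, so
\begin{equation}\label{susp}
 f(\Sigma X)+1=3\,(f(X)+1),\qquad
 \ph(\Sigma X)=\frac{2(n+2)}{n+1}\,\ph(X).
\end{equation}

Let $\Delta^n$ denote the $n$-simplex, and put $\Pi_a=\Delta^{a-1}\times I$.
Our last operation creates a facet of this shape. A vertex of an $a$-polytope
is {\em simple} if it lies on exactly $a$ edges.

\begin{lemma}\label{prism}
Let $X$ be a symmetric homology sphere of dimension $a\ge 2$. Suppose that
some facet $F$ has an edge $e$ whose two ends are simple vertices of $F$.
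Then there is a symmetric homology sphere $X'$ of dimension $a$, with a facet
isomorphic to $\Pi_a$, such that
\begin{align*}
 f(X')&\le f(X)+6f(F)+6\cdot2^a,\\
 \ph(X')&\le\ph(X)+4(a+1)(\ph(F)+a).
\end{align*}
\end{lemma}
\begin{proof}
The edge $e\times\{1\}$ of the polytope $F\times I$ has simple ends. Cut it
off by a hyperplane which separates these ends from all other vertices, and
call the resulting polytope $Q$. The new facet of $Q$ is isomorphic to
$\Pi_a$, and $F=F\times\{0\}$ is still a facet. Each face of $Q$ lies in the
new facet or comes from a face of $F\times I$, so
$f(\partial Q)\le3f(F)+3\cdot2^a$. Two simple vertices have been replaced by
$2a$ simple vertices, and the other vertex figures are unchanged. Hence
$\ph(\partial Q)=(a+1)\ph(Q)\le(a+1)(2\ph(F)+2a)$.

Replace the cell $F$ of $X$ by the ball $\partial Q\setminus\inter F$. This
does not change the underlying space. If $G$ is a new cell and $G'\ne F$ is an
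old one, then $G\cap G'=(G\cap F)\cap(G'\cap F)$ is empty or a proper face of
$F$, so we again have a complex. Making the corresponding replacement at
$\sigma F$ gives $X'$.
\end{proof}

\section{A twisted filling}

Fix an even integer $a\ge8$. Let $S$ be the boundary of the simplex with
vertices $0,\dots,a$. It is a sphere of odd dimension $a-1$, with
\[ f(S)<2^{a+1},\qquad \ph(S)=a(a+1). \]
Let $F_i$ be the facet of $S$ opposite the vertex $i$. Let $\tau\colon S\to S$
exchange the vertices $0$ and $1$; it has degree $-1$. We use the vertex
$p=2$ as a base point. It is fixed by $\tau$ and lies in $\partial F_3$.

Put $T=S\times S$, and define an automorphism of $T$ by
\[ \psi(s,t)=(t,\tau s). \]
Then $\psi^2=\tau\times\tau$ and $\psi^4=1$. The cycles
$\alpha=S\times\{p\}$ and $\beta=\{p\}\times S$ give a basis of $H_{a-1}(T)$,
and
\begin{equation}\label{rot}
 \psi\alpha=-\beta,\qquad\psi\beta=\alpha.
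\end{equation}
Exchanging two factors of odd dimension reverses orientation, and so does
$\tau$. Hence $\psi$ preserves the orientation of $T$.

The facet $R=F_0\times F_2$ has four distinct images under the powers of
$\psi$, namely
\[ F_0\times F_2,\quad F_2\times F_1,\quad F_1\times F_2,\quad F_2\times F_0. \]
Shrink all four of them. This gives a subdivision $T'$ of $T$ on which $\psi$
acts, and in which the four smaller copies $\psi^iR'$ are pairwise disjoint.
Form the mapping torus
\[ E=T'\times[0,3]\,\big/\,(x,3)\sim(\psi x,0), \]
where $[0,3]$ is divided into three edges. It is a complex, by Lemma
\ref{cyl} applied to the two ends of $T'\times[0,2]$. It is also a closed
oriented manifold of dimension $2a-1$.

Since $\psi^4=1$, the four pieces $\psi^iR'\times[0,3]$ fit together into a
subcomplex $U\cong R\times\partial D$ of $E$, where $D$ is a $12$-gon. The
tube $U$ runs four times around the mapping torus. Let $Z=E\setminus\inter U$.
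This is a subcomplex of $E$, and a manifold with boundary
$\partial R\times\partial D$. Join $Z$ to $\partial R\times D$ by a cylinder
between their boundaries. By Lemma \ref{cyl} we get a complex $N$, which is a
closed manifold.

\begin{lemma}\label{N}
The manifold $N$ has the homology of $S^{2a-1}$.
\end{lemma}
\begin{proof}
By \eqref{rot}, the map $\psi-1$ has determinant $2$ on $H_{a-1}(T)$, so it
is invertible there. It vanishes on $H_0(T)$ and on $H_{2a-2}(T)$. The Wang
sequence shows that $H_i(E)=\kk$ for $i=0,1,2a-2,2a-1$, and that all other
groups vanish.

Let $q$ be a vertex of $R$. The circle $\{q\}\times\partial D$ represents
four times a generator of $H_1(E)$, so $H_1(U)\to H_1(E)$ is an isomorphism.
Thus $H_i(Z,\partial Z)=H_i(E,U)$ is $\kk$ for $i=2a-2,2a-1$ and is zero
otherwise. By Lefschetz duality, $Z$ has the homology of a circle. The class
of $\{q\}\times\partial D$ generates $H_1(Z)$, because it is nonzero in $E$.

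By excision, $H_i(N,Z)=H_{i-2}(\partial R)$. This is $\kk$ for $i=2,2a-1$ and
is zero otherwise. The boundary map $H_2(N,Z)\to H_1(Z)$ takes a generator to
the class of $\{q\}\times\partial D$, so it is an isomorphism. The exact
sequence of the pair $(N,Z)$ finishes the proof.
\end{proof}

None of the four facets that we shrank has first factor $F_3$. So
$F_3\times S$ is a subcomplex of $T'$, disjoint from the cells $\psi^iR'$.
Put $\Pi=F_3\times[1,2]\cong\Pi_a$. Then
\[ V=F_3\times S\times[1,2]\ \cong\ \Pi\times S \]
is a subcomplex of $N$, lying in the interior of $Z$.

\begin{defn}
The {\em twisted filling} is the subcomplex $Y=N\setminus\inter V$. It is a
compact manifold with boundary $\partial\Pi\times S$. The {\em meridian}
$\mu$ and the {\em longitude} $\lambda$ are the classes of the first and the
second factor in $H_{a-1}(\partial\Pi\times S)$.
\end{defn}

\begin{prop}\label{Y}
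The reduced homology of $Y$ is one-dimensional and lies in degree $a-1$. It
is spanned by $\lambda$, and in $H_{a-1}(Y)$ we have $\mu=2\eps\lambda$ for a
sign $\eps=\pm1$.
\end{prop}
\begin{proof}
By excision, $H_i(N,Y)=H_i(V,\partial V)=H_{i-a}(S)$. This is $\kk$ for
$i=a,2a-1$ and is zero otherwise. The fundamental class of $N$ maps to a
generator in degree $2a-1$. By Lemma \ref{N}, it follows that $\wt H_*(Y)$ is
one-dimensional and spanned by $\mu$.

For $t\in[0,3]$, let $\alpha_t$ and $\beta_t$ be the copies of $\alpha$ and
$\beta$ at height $t$ in the mapping torus. They miss $U$, because $\alpha$
and $\beta$ miss the interiors of all facets of $T$. Since
$p\in\partial F_3$, the cylinder $\{p\}\times S\times[0,3]$ lies in $Y$.
Hence $[\beta_0]=[\beta_3]=\lambda$ in $H_{a-1}(Y)$. The cylinder
$S\times\{p\}\times[0,3]$ meets $\inter V$ exactly in the open cell
$\inter F_3\times\{p\}\times(1,2)$, whose boundary is a meridian. Removing
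this cell, we see that $[\alpha_3]-[\alpha_0]=\pm\mu$ in $H_{a-1}(Y)$.

On the other hand, \eqref{rot} shows that the gluing of the mapping torus
identifies $\alpha_3$ with $-\beta_0$ and $\beta_3$ with $\alpha_0$.
Therefore $\pm\mu=-\lambda-\lambda$.
\end{proof}

\begin{lemma}\label{Ycount}
We have
\[ f(Y)\le121\cdot4^a,\qquad \ph(Y)\le6a^2(a+1)^2+216a^2(a-1). \]
One facet of $Y$ is isomorphic to $\Delta^{a-1}\times\Delta^{a-1}\times I$.
\end{lemma}
\begin{proof}
The polytope $R$ has fewer than $4^a$ faces. It has $2a$ facets, each simple
with $a(a-1)$ vertices, so $\ph(\partial R)=2a^2(a-1)$. Hence
\[ f(T')=f(S)^2+8f(\partial R)\le12\cdot4^a,\qquad
   \ph(T')=a^2(a+1)^2+16a^2(a-1). \]
Passing from $T'$ to $E$ multiplies both numbers by $6$. The complex
$\partial R\times D$ and the cylinder add $(25+24)f(\partial R)$ cells, and
they add $(12+48)\ph(\partial R)$ to $\ph$. Ignoring the cells which were
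removed, we get the stated bounds. The cell $F_3\times F_3\times[0,1]$ is a
facet of $Y$.
\end{proof}

\section{Doubling the dimension}

Let $X$ be a symmetric homology sphere of even dimension $a\ge8$, with a
facet identified with $\Pi$. Let $X^\circ$ be obtained by removing the
interiors of the two disjoint facets $\Pi$ and $\sigma\Pi$, and put
\[ W=X^\circ\times S,\qquad \iota=\sigma\times\tau\colon W\to W. \]
The involution $\iota$ exchanges the subcomplexes $B=\partial\Pi\times S$ and
$B'=\iota B$. Join $B$ by a cylinder to the boundary of $Y$. Using $\iota$ to
identify $B'$ with $B$, join $B'$ in the same way to a second copy $Y'$ of
$Y$. By Lemma \ref{cyl} the result is a complex, which we call $M(X)$.

\begin{thm}\label{double}
The complex $M=M(X)$ is a symmetric homology sphere of dimension $2a-1$, and
\[ f(M)\le2^{a+1}f(X)+254\cdot4^a,\qquad
   \ph(M)\le a(a+1)\ph(X)+72a^4. \]
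\end{thm}
\begin{proof}
Extend $\iota$ to $M$ by exchanging the two cylinders and the two copies of
$Y$. No cell of $W$ is invariant, because no cell of $X$ is. So $M$ is
symmetric.

The polytope $\Pi$ with its center removed is homeomorphic to
$\partial\Pi\times[0,1)$. So the open set $M\setminus(Y\cup Y')$ is
homeomorphic to an open subset of $X\times S$. The open set $M\setminus W$ is
a manifold. These two sets cover $M$, and therefore $M$ has the local
homology of $\R^{2a-1}$ at every point.

Next we compute the homology of $W$, with its involution. Let $z$ be a
nonzero cellular $a$-cycle of $X$. As $X$ is a connected homology manifold,
every facet has a nonzero coefficient in $z$, and we may assume that $\Pi$
has coefficient $1$. The exact sequence of $(X,X^\circ)$ then shows that
$\partial\Pi\to X^\circ$ is an isomorphism on homology. Since $\sigma$ fixes
no cell, its Lefschetz number is zero. As $a$ is even, this means that
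$\sigma z=-z$. Hence
\[ z=\Pi-\sigma\Pi+z^\circ \]
for a chain $z^\circ$ in $X^\circ$. Taking boundaries, we find that
$\partial\Pi$ and $\sigma\partial\Pi$ are homologous in $X^\circ$. We
conclude that $B\to W$ is an isomorphism on homology, and that
\begin{equation}\label{signs}
 \iota\mu=\mu,\qquad\iota\lambda=-\lambda\qquad\text{in }H_{a-1}(W).
\end{equation}

Let $M_1$ be the union of $W$, $Y$ and the cylinder between them. Because
$B\to W$ is an isomorphism on homology, so is $Y\to M_1$. By Proposition
\ref{Y}, the group $\wt H_*(M_1)$ is spanned by $\lambda$, and
$\mu=2\eps\lambda$ there. The classes $\mu'=\iota\mu$ and
$\lambda'=\iota\lambda$ form a basis of $H_{a-1}(B')$. The group
$\wt H_*(Y')$ is spanned by $\lambda'$, and $\mu'=2\eps\lambda'$ there. By
\eqref{signs}, the map
\[ H_{a-1}(B')\longrightarrow H_{a-1}(M_1)\oplus H_{a-1}(Y') \]
is given by
\[ \mu'\longmapsto(2\eps\lambda,\,2\eps\lambda'),\qquad
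   \lambda'\longmapsto(-\lambda,\,\lambda'). \]
Its determinant is $4\eps$, which is nonzero in $\kk$. The Mayer--Vietoris
sequence now shows that the only nonzero reduced homology group of $M$ is
$H_{2a-1}(M)\cong H_{2a-2}(B')=\kk$.

It remains to count. We have $f(W)\le2^{a+1}f(X)$ and
$\ph(W)\le a(a+1)\ph(X)$. Also $f(\partial\Pi)<3\cdot2^a$ and
$\ph(\partial\Pi)=2a^2$. So each of the two cylinders adds fewer than
$6\cdot4^a$ cells, and adds $4a^3(a+1)$ to $\ph$. By Lemma \ref{Ycount}, the
cylinders and fillings together add at most $254\cdot4^a$ cells. Their
contribution to $\ph$ is at most
\[ 8a^3(a+1)+12a^2(a+1)^2+432a^2(a-1), \]
which is less than $72a^4$ for $a\ge8$.
\end{proof}

To start the construction, let $P_a$ be the boundary of the prism over the
$a$-dimensional cross-polytope, with its antipodal involution. It is a
symmetric sphere of dimension $a$ with facets isomorphic to $\Pi_a$, and
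\[ f(P_a)=3^{a+1}-1,\qquad\ph(P_a)=2^{a+1}(a+1). \]

\begin{proof}[Proof of Proposition \ref{sixteen}]
The complex $M=M(P_8)$ has dimension $15$. By Theorem \ref{double},
\begin{align*}
 f(M)&\le512\cdot19682+254\cdot4^8=26{,}723{,}328<3^{16}-1,\\
 \ph(M)&\le72\cdot4608+72\cdot8^4=626{,}688<2^{16}\cdot16.
\end{align*}
By Lemma \ref{lattice} this settles the case $d=16$. By \eqref{susp},
suspension preserves both of the ratios $(|L|-1)/3^d$ and $\Phi(L)/(2^dd!)$,
which gives all larger $d$.
\end{proof}

We can now iterate the doubling. The following theorem, together with Lemma
\ref{lattice}, gives Theorem \ref{main} on setting $L_d=L(X_{d-1})$.

\begin{thm}\label{tower}
For every $n\ge1$ there is a symmetric homology sphere $X_n$ of dimension
$n$, such that
\[ f(X_n)=O(n^42^n)\qquad\text{and}\qquad\log\ph(X_n)=O(\log^2n) \]
as $n\to\infty$.
\end{thm}
\begin{proof}
For $n<8$ take the boundary of a cross-polytope, and for odd $n>8$ take
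$X_n=\Sigma X_{n-1}$. By \eqref{susp}, it is enough to treat even dimensions
$a\ge8$. For these we construct $X_a$ by induction, so that it has a facet
isomorphic to $\Pi_a$. For $a=8,10,12,14$ take $X_a=P_a$.

Suppose that $a\ge16$, and put $b=2\lfloor a/4\rfloor$. Then $b$ is even,
$8\le b\le a/2$, and $a=2b-1+j$ with $j=1$ or $j=3$. By Theorem
\ref{double}, the complex $X=\Sigma^jM(X_b)$ is a symmetric homology sphere
of dimension $a$. By Lemma \ref{Ycount}, it has a facet $F$ which is a
$j$-fold pyramid over the simple polytope
$G=\Delta^{b-1}\times\Delta^{b-1}\times I$. All vertices of $G$ are simple
vertices of $F$. So we can apply Lemma \ref{prism} to $F$ and any edge of
$G$, and we let $X_a$ be the result.

Put $\rho_a=(f(X_a)+1)/2^a$. Theorem \ref{double} and \eqref{susp} give
\[ f(X)+1\ \le\ 3^j(2\rho_b+254)\,4^b\ \le\
   \tfrac{27}{4}\,(2\rho_b+254)\,2^a. \]
Taking a pyramid doubles $f+1$, so $f(F)<2^j\cdot3\cdot4^b=6\cdot2^a$. Thus
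Lemma \ref{prism} adds at most $42\cdot2^a$ cells, and
\[ \rho_a\le\tfrac{27}{2}\,\rho_b+1757. \]
In particular $\rho_a+200\le16(\rho_b+200)$. Since $a\ge2b$, we get
\[ \frac{\rho_a+200}{a^4}\ \le\ \frac{\rho_b+200}{b^4}. \]
By induction this quantity is bounded by its largest value for $a\le14$. This
proves the first estimate.

For the second, note that $1\le\ph(F)\le\ph(X)$ and $\ph(X_b)\ge1$. So
Theorem \ref{double}, \eqref{susp} and Lemma \ref{prism} give
$\ph(X_a)\le a^{K}\ph(X_b)$ for an absolute constant $K$. The recursion has
at most $\log_2a$ steps, and hence $\log\ph(X_a)=O(\log^2a)$.
\end{proof}

\end{document}
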